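# The stable centres of the finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ring structure of the Farahat–Higman algebras of the finite general linear, unitary, symplectic and orthogonal groups. They are polynomial rings. This holds with only the defining characteristic inverted, except for symplectic groups in characteristic 2, where we prove it rationally. For $GL_n(q)$ we give an explicit integral isomorphism with a tensor product of rings of symmetric functions, and a content formula for the central characters. We also prove the conjecture of Wan and Wang that the single-cycle class sums freely generate the rational graded stable centre.

## 1. Introduction

Let $q$ be a power of a prime $p$, and let $\Lambda$ be the ring of symmetric functions. Let $G_n=G(V_n)$ be one of the towers
$$GL_n(q),\qquad U_n(q),\qquad Sp_{2n}(q),\qquad O(V_0\perp H^n)\ \ (q\text{ odd}),$$
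where $V_0$ is anisotropic and $H$ is a hyperbolic plane. Put $t_n=q^n,\ (-q)^n,\ q^{2n},\ q^n$ respectively. A *type* is a conjugacy class $D$ of $\bigcup_n G_n$. Its *rank* $|D|$ is the rank of $g-1$ for $g\in D$. Let $K_D(n)$ be the sum of the elements of $D\cap G_n$.

### Previous results

Farahat and Higman [FH] constructed an algebra interpolating the centres of the rings $\mathbb ZS_n$. Ryba [R1], strengthening [CGS], identified it with $\Lambda$ over the integer-valued polynomials, acting on representations by evaluation at contents. He extended this to wreath products [R1] and to Hecke algebras of type $A$ [R2].

For classical groups, the known theorems concern the *existence* of a stable centre. Wan and Wang [WW] (for $GL$) and Özden [O] (for $Sp$) showed that the top-rank structure constants of the $K_D(n)$ do not depend on $n$. Following work of Méliot [Me], Kannan and Ryba [KR] showed for all four families that all the structure constants are polynomials in $t_n$.

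Put
$$R=\{P\in\mathbb Q[t]: P(t_n)\in\mathbb Z[1/p]\text{ for all }n\ge 0\}.$$
By $\ell$-adic continuity it is enough to test large $n$. For $GL$, this is the ring of quantum integer-valued polynomials used in [KR]. One obtains an $R$-algebra $\mathrm{FH}$ with basis $(K_D)$ that specialises onto each centre $Z(\mathbb Z[1/p]G_n)$. It is filtered by rank, and $\operatorname{gr}\mathrm{FH}=R\otimes\mathcal A$ for a graded ring $\mathcal A$ over $\mathbb Z$, the *graded stable centre*.

Wan and Wang computed some structure constants for $GL$ and conjectured Theorem C below. To my knowledge, the ring structure of $\mathrm{FH}$ or $\mathcal A$ was not known for any of these families, even over $\mathbb Q$.

### New results

**Theorem A.** *For each of the four families, $\mathcal A\otimes\mathbb Q$ is a polynomial ring and $\mathrm{FH}\otimes\mathbb Q\cong\mathbb Q[t]\otimes\mathcal A$. Except possibly for $Sp$ with $q$ even, $\mathcal A[1/p]$ is a polynomial ring over $\mathbb Z[1/p]$, and $\mathrm{FH}$ is a polynomial ring over $R$. For odd $q$, the rings $\mathcal A$ of the symplectic tower and of all the orthogonal towers are isomorphic, compatibly with their bases.*

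For $GL$ we prove more. Write $GL_k=GL_k(q)$, and let $\Phi$ be the set of monic irreducible polynomials over $\mathbb F_q$ with nonzero constant term. Let $\mathcal H$ be the ring of $\mathbb Z[1/p]$-valued class functions on all the $GL_k$, under parabolic induction $\circ$. Then [M, Chs. II–IV]
$$\mathcal H=\mathbb Z[1/p]\otimes\bigotimes_{f\in\Phi}\Lambda=\mathbb Z[1/p]\,[e_r(f):r\ge1,\ f\in\Phi].$$
Here $e_r(f)$ is $q^{\binom r2\deg f}$ times the indicator function of the semisimple class with characteristic polynomial $f^r$. Put $M_d=\mathbb F_{q^d}^\times$. If $a\in M_d$ has minimal polynomial $f$, let $P_d(a)$ be the power sum $p_{d/\deg f}(f)$.

Identify characters of different groups $M_d$ through the norm maps, and let $\Sigma$ be the set of their Frobenius orbits. The irreducible characters $\chi_\lambda$ of $GL_n$ are indexed by partition-valued functions $\lambda$ on $\Sigma$, with the trivial character given by a row. Write $c(\square)$ for the content of a box.

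For a class function $h$ on $GL_k$, define a central element of the group algebra of $GL_n$ by
$$\Psi_n(h)=\frac1{|GL_k|}\sum_{u,B,C}h\big(u(1-BC)\big)\,[1-CB].$$
The sum is over unipotent $u\in GL_k$ and linear maps $B:\mathbb F_q^n\to\mathbb F_q^k$, $C:\mathbb F_q^k\to\mathbb F_q^n$ such that $1-BC$ is invertible and $\operatorname{im}B$ generates $\mathbb F_q^k$ under $u$.

**Theorem B.** *(1) The maps $\Psi_n$ are the specialisations of an isomorphism of $R$-algebras*
$$\Psi:R\otimes\bigotimes_{f\in\Phi}\Lambda\longrightarrow\mathrm{FH}.$$
*In particular, $Z(\mathbb Z[1/p]GL_n)$ is generated by the $\Psi_n(e_r(f))$ with $r\deg f\le n$.*

*(2) The element $\Psi_n(P_d(a))$ acts on $\chi_\lambda$ by*
$$\sum_{\theta\in\widehat{M_d}}\theta(a)\sum_{\square\in\lambda(\theta)}q^{d(n-1+c(\square))}.$$

This is the analogue for $GL_n(q)$ of the main theorem of [R1]. The eigenvalues of the generators are given in product form in (4.4).

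Let $K_{(r)_f}\in\mathcal A$ be the class of those $g$ that act on $\operatorname{im}(g-1)$ with the single elementary divisor $f^r$.

**Theorem C** (conjectured in [WW, §1.4 and §5]). *For $GL$ and every $q$, the ring $\mathcal A\otimes\mathbb Q$ is freely generated by the $K_{(r)_f}$, for $r\ge1$ and $f\in\Phi$.*

## 2. An explicit model of the graded stable centre

**Linear case.** A *datum* is a pair $(E,x)$, where $E$ is a finite-dimensional $\mathbb F_q$-space and $x\in GL(E)$. A *realisation* in $V$ is a pair of maps $B:V\to E$, $C:E\to V$ with $1-BC=x$.

**Other cases.** Let $F=\mathbb F_{q^2}$ with its conjugation for $U$, and let $F=\mathbb F_q$ with trivial conjugation otherwise. Forms are linear in the second variable. The form on $V$ satisfies $\langle v,w\rangle=\epsilon\overline{\langle w,v\rangle}$ with $\epsilon=\pm1$.

A *datum* is an $F$-space $E$ with an arbitrary nondegenerate sesquilinear form $\omega$. A *realisation* is a linear map $C:E\to V$ with
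$$\langle Cx,Cy\rangle=\omega(x,y)+\epsilon\,\overline{\omega(y,x)}.$$
Define $B:V\to E$ by $\omega(x,Bv)=\langle Cx,v\rangle$.

In all cases $g=1-CB$ lies in $G(V)$. For forms, this follows by expanding $\langle gv,gw\rangle$.

Call a realisation *minimal* if $C$ is injective and $B$ is surjective. Each $g$ comes from a minimal realisation, unique up to unique isomorphism. It has $E=\operatorname{im}(1-g)$, with $x=g|_E$ or with Wall's form $\omega(y,(1-g)v)=\langle y,v\rangle$ [W]. This datum is unchanged when $V$ is enlarged. It determines the class of $g$, by the Jordan form or by Witt's theorem. Every datum occurs for large $V$. So **types are isomorphism classes of data**.

On finitely supported functions of types, define
$$(h_1\star h_2)(E,x)=\sum_{E=E_1\oplus E_2}h_1(x_{11})\,h_2(x_{22}-x_{21}x_{11}^{-1}x_{12}),$$
$$(h_1\star h_2)(E,\omega)=\sum_{\substack{E=E_1\oplus E_2\\ \omega(E_2,E_1)=0}}h_1(\omega|_{E_1})\,h_2(\omega|_{E_2}).$$
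The first sum is over the decompositions for which the block $x_{11}$ is invertible. Put
$$\Theta_n(h)=\sum_D\frac{h(D)}{|\operatorname{Aut}D|}\sum_{\text{realisations of }D\text{ in }V_n}[1-CB].$$

**Proposition 2.1.** *(a) $\Theta_n(h_1\star h_2)=\Theta_n(h_1)\Theta_n(h_2)$.*

*(b) There are polynomials $c_{D,D'}\in\mathbb Q[t]$ with*
$$\Theta_n(1_D)=K_D(n)+\sum_{|D'|<|D|}c_{D,D'}(t_n)K_{D'}(n).$$

*Proof.* (a) Both sides are sums over groupoids, weighted by $1/|\operatorname{Aut}|$. It suffices to identify pairs of realisations, giving $g_1$ and $g_2$, with realisations giving $g_1g_2$ that are equipped with a decomposition as in the definition of $\star$. Put $E=E_1\oplus E_2$.

In the linear case take $B=(B_1,B_2)$ and $C=(C_1,g_1C_2)$. Then $1-CB=g_1g_2$ and $x_{11}=x_1$. Since $g_1^{-1}=1+C_1x_1^{-1}B_1$, the Schur complement is $1-B_2g_1^{-1}g_1C_2=x_2$.

In the other cases take $C=(C_1,C_2)$. Extend $\omega_1,\omega_2$ by $\omega(y_2,y_1)=0$ and $\omega(y_1,y_2)=\langle C_1y_1,C_2y_2\rangle$. The last equation is forced by the others. Then $B=(B_1g_2,B_2)$, so $1-CB=g_1g_2$.

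Both constructions are reversible.

(b) Sort the realisations by $N=\ker C$ and $I=\operatorname{im}B$. The minimal ones contribute $K_D(n)$. Any other realisation induces a minimal one on $E'=I/(I\cap N)$, with the same $g$. Its datum $D'$ has smaller rank and depends only on $(D,N,I)$. For a given $g$ of type $D'$ there are $|\operatorname{Aut}D'|$ choices of this minimal realisation, and we count the extensions of each.

In the linear case, we extend injections $E'\to V$ and $E'^*\to V^*$ to injections of $E/N$ and $I^*$ with a prescribed pairing. In the other cases, we extend an isometric embedding of $E'$ to $E/N$.

Do this one basis vector at a time. The new vector must satisfy a fixed number of independent linear conditions and avoid the span of the earlier vectors. For $U$ and $O$ it must also have a prescribed norm. The count does not depend on earlier choices, by Witt's theorem in the case of forms. The number of solutions inside the span does not depend on $n$.

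The number of all solutions has the form $at_n$ for $GL$ and $Sp$, and $at_n^2+bt_n$ for $U$ and $O$. To see the latter, detect the norm condition with additive characters of $\mathbb F_q$. Passing from $V_n$ to $V_{n+1}$ multiplies the term of the trivial character by $q^2$, and every other term by $t_{n+1}/t_n$. ∎

Thus $\mathcal A$ is the ring of finitely supported integer-valued functions under $\star$, with $K_D=1_D$. The $\Theta_n$ interpolate to an isomorphism $\Theta:\mathbb Q[t]\otimes\mathcal A\to\mathrm{FH}\otimes\mathbb Q$. Neither the data nor $\star$ involve $\epsilon$ or $V_0$, which proves the last assertion of Theorem A.

## 3. Characters of $GL_k$ and the braiding

We use Green's theory in the form of [M, Ch. IV] and [Z], with partitions conjugate to those of [M]. The ring $\mathcal H$ is a Hopf algebra, whose coproduct $\Delta$ is parabolic restriction. The $P_d(a)$ are primitive.

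For $\sigma\in\Sigma$ of size $e$ and $\theta\in\sigma$, put $q_\sigma=q^e$, $\varepsilon_\sigma=(-1)^{e-1}$, and
$$p_j(\sigma)=\varepsilon_\sigma^j\sum_{a\in M_{je}}\theta(a)P_{je}(a).\tag{3.1}$$
These are the power sums of a second factorisation $\mathcal H_{\mathbb C}=\bigotimes_\sigma\Lambda_{\mathbb C}$, in which $\chi_\lambda=\prod_\sigma s_{\lambda(\sigma)}(\sigma)$. We also write $\sigma$ for the cuspidal representation $p_1(\sigma)$. If $\chi_\lambda$ is a character of $GL_k$, the hook formula reads
$$\frac{\chi_\lambda(1)}{|GL_k|}=q^{-\binom k2}\prod_\sigma\frac{q_\sigma^{n(\lambda(\sigma))}}{\prod_{\square\in\lambda(\sigma)}(q_\sigma^{h(\square)}-1)}.$$

Define, with sums over the unipotent elements $u\in GL_k$,
$$\eta(h)=|GL_k|^{-1}\sum_uh(u),\qquad(\tau h)(x)=\sum_uh(ux).$$
By Frobenius reciprocity, $\eta$ is a ring homomorphism. It kills $e_r(f)$ unless $f$ has the root $1$. In that case its value is $q^{\binom r2}/|GL_r|=e_r(q^{-1},q^{-2},\dots)$. So (3.1) gives
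$$\eta(\chi_\lambda)=\prod_\sigma s_{\lambda(\sigma)}(\varepsilon_\sigma q_\sigma^{-1},\varepsilon_\sigma q_\sigma^{-2},\dots).$$
For a partition $\mu$, let $c(\mu)=n(\mu')-n(\mu)$ be the sum of its contents. Since $s_\mu(Q^{-1},Q^{-2},\dots)=Q^{n(\mu')}/\prod_\square(Q^{h(\square)}-1)$, we get $\tau\chi_\lambda=\tau_\lambda\chi_\lambda$, where
$$\tau_\lambda=\frac{|GL_k|\,\eta(\chi_\lambda)}{\chi_\lambda(1)}=q^{\binom k2}\prod_\sigma\varepsilon_\sigma^{|\lambda(\sigma)|}q_\sigma^{c(\lambda(\sigma))}.\tag{3.2}$$
In each degree $\tau$ is an integer matrix whose eigenvalues are $\pm$ powers of $q$. Hence **$\tau$ is invertible over $\mathbb Z[1/p]$**.

Regard representations as functors on the groupoid of vector spaces, so that
$$(\rho_1\circ\rho_2)(E)=\bigoplus_{W\subset E}\rho_1(W)\otimes\rho_2(E/W).$$
Define $\beta:\rho_1\circ\rho_2\to\rho_2\circ\rho_1$ by sending the $W$-summand to the $W'$-summand for every complement $W'$, using $W\cong E/W'$ and $E/W\cong W'$. These maps are natural and satisfy the hexagon identities. This braiding is due to Joyal and Street [JS].

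**Lemma 3.1.** *On the $\chi_\nu$-isotypic part of $\chi_\mu\circ\chi_\lambda$, the operator $\beta^2$ is the scalar $\tau_\nu/\tau_\mu\tau_\lambda$.*

The eigenvalues of $\beta^2$ are also studied in [MY]. For the principal series, the link between unipotent elements and the full twist goes back to Kawanaka; see [T].

*Proof.* Embed $\chi_\mu$ and $\chi_\lambda$ in products of cuspidals. The full twist on the concatenated product is $\beta^2$ times the two separate full twists. So it suffices to show that the full twist on $\sigma_1\circ\dots\circ\sigma_m$ acts on the $\chi_\nu$-part by $\tau_\nu/\prod_i\tau_{\sigma_i}$.

If $\sigma,\sigma'$ have sizes $e,e'$, the diagonal blocks of $\beta^2$ on $\sigma\circ\sigma'$ are $q^{ee'}\cdot\mathrm{id}$. For $\sigma\ne\sigma'$ the product is irreducible, so $\beta^2=q^{ee'}$. Hence $\beta^2=q^{kk'}$ for two products of degrees $k,k'$ with no common cuspidal factor, in agreement with (3.2). We may therefore assume that all $\sigma_i$ equal $\sigma$.

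On $\sigma\circ\sigma$ we have $\operatorname{tr}\beta=0$ and $\operatorname{tr}\beta^2=q^{e^2}\dim(\sigma\circ\sigma)$. The constituents $s_2(\sigma)$ and $s_{11}(\sigma)$ have dimensions in the ratio $1:q_\sigma$. So, for a suitable sign, $T=\pm q^{-\binom e2}\beta$ acts on them by $q_\sigma$ and $-1$.

Thus the Hecke algebra $\mathsf H_m$ with parameter $q_\sigma$ acts on $\sigma^{\circ m}$. The $T_w$ are linearly independent, because they move flags to different relative positions. As $\dim\operatorname{End}(\sigma^{\circ m})=m!$, we obtain
$$\operatorname{End}(\sigma^{\circ m})=\mathsf H_m,\qquad\sigma^{\circ m}=\bigoplus_{\nu\vdash m}S^\nu\otimes s_\nu(\sigma).\tag{3.3}$$
The labels match because both labellings obey the Littlewood–Richardson rule and they agree for $m=2$ [Z, §3]. Finally, $T_{w_0}^2$ acts on the Specht module $S^\nu$ by $q_\sigma^{\binom m2+c(\nu)}$ [GP, §9.2]. So the full twist acts by $q^{e^2\binom m2}q_\sigma^{c(\nu)}$, as required. ∎

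## 4. Proof of Theorem B

**Lemma 4.1.** *For $GL$, the map $\tau:(\mathcal H,\circ)\to(\mathcal A[1/p],\star)$ is a ring isomorphism.*

*Proof.* The trace of $\beta^2x$ on $\chi_\mu\circ\chi_\lambda$ is a sum over pairs $(W,W')$ with $W'$ complementary to both $W$ and $xW$. Write $x$ in blocks for $W\oplus W'$. The path $W\to xW\to W'\to W$ induces $x_{11}$ on $W$ and the Schur complement on $E/W$. So the trace is $(\chi_\mu\star\chi_\lambda)(x)$. Lemma 3.1 now gives $\tau\chi_\mu\star\tau\chi_\lambda=\tau(\chi_\mu\circ\chi_\lambda)$. ∎

**Lemma 4.2.** *If $\chi_\mu$ is a character of $GL_k$, then $\Theta_n(\tau\bar\chi_\mu)$ acts on $\chi_\lambda$ by*
$$q^{kn}\prod_\sigma s_{\mu(\sigma)}\big(\varepsilon_\sigma q_\sigma^{\lambda_i(\sigma)-i}:i\ge1\big).$$

*Proof.* The trace of $\beta^4$ on $\chi_\mu\circ\chi_\lambda$ is a sum over closed paths $W\to W'\to W_1\to W_1'\to W$ of consecutively complementary subspaces. Fix $W$ and $W'$. Then $W_1$ is the graph of a map $C:W\to W'$, and $W_1'$ is the graph of a map $B:W'\to W$. They are complementary exactly when $1-BC$ is invertible. The path induces $1-BC$ on $W$ and $(1-CB)^{-1}$ on $E/W\cong W'$. Therefore
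$$\operatorname{tr}\beta^4=\frac{|GL_{k+n}|}{|GL_k||GL_n|}\sum_{B,C}\chi_\mu(1-BC)\,\bar\chi_\lambda(1-CB).$$
By Lemma 3.1 this is the real number $\sum_\nu c^\nu_{\mu\lambda}\chi_\nu(1)(\tau_\nu/\tau_\mu\tau_\lambda)^2$, where $\chi_\mu\circ\chi_\lambda=\sum_\nu c^\nu_{\mu\lambda}\chi_\nu$. Using (3.2), the scalar we want is
$$\eta(\chi_\lambda)^{-1}\sum_\nu c^\nu_{\mu\lambda}\,\eta(\chi_\nu)\,\frac{\tau_\nu}{\tau_\mu\tau_\lambda}.$$
This is $q^{kn}$ times a product over $\sigma$. It remains to prove the following identity for ordinary partitions and $Q>1$, familiar from the coloured Hopf link [ML]:
$$\sum_\nu c^\nu_{\mu\lambda}Q^{c(\nu)-c(\mu)-c(\lambda)}s_\nu(Q^{-i})=s_\lambda(Q^{-i})\,s_\mu(Q^{\lambda_i-i}).\tag{4.1}$$

Work in $N$ variables. Put $\delta_i=\frac12-i$ and $a_\alpha(x)=\det(x_j^{\alpha_i})$. Then $c(\lambda)=\frac12(\|\lambda+\delta\|^2-\|\delta\|^2)$ and $a_\alpha(Q^{\alpha'})=a_{\alpha'}(Q^\alpha)$. The linear functional $x^\alpha\mapsto Q^{\|\alpha\|^2/2}$ sends $a_\alpha a_{\alpha'}$ to $N!\,Q^{(\|\alpha\|^2+\|\alpha'\|^2)/2}a_\alpha(Q^{\alpha'})$.

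Apply this functional to $a_{\mu+\delta}a_{\lambda+\delta}=\sum_\nu c^\nu_{\mu\lambda}a_{\nu+\delta}a_\delta$, and divide by $a_\delta(Q^\delta)$. Remove the shift by $\frac12$ using homogeneity, and let $N\to\infty$. This gives (4.1). ∎

**Proof of Theorem B(1).** The element $\Theta_n(\tau h)$ is the sum defining $\Psi_n(h)$, without the generation condition. Sort its terms by the subspace that $\operatorname{im}B$ generates under $u$. In an adapted basis, with blocks of sizes $k_1$ and $k_2$,
$$u=\begin{pmatrix}u_1&X\\0&u_2\end{pmatrix},\qquad B=\binom{B_1}0,\qquad C=(C_1,C_2),$$
$$u(1-BC)=\begin{pmatrix}u_1(1-B_1C_1)&X-u_1B_1C_2\\0&u_2\end{pmatrix},\qquad1-CB=1-C_1B_1.$$
There are $|GL_k|/(|GL_{k_1}||GL_{k_2}|q^{k_1k_2})$ subspaces of dimension $k_1$. Averaging over $X$ is parabolic restriction, and summing over $C_2$ gives a factor $q^{nk_2}$. Writing $\Delta h=\sum h'\otimes h''$, we obtain
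$$\Theta_n(\tau h)=\sum\Psi_n(h')\,t_n^{\deg h''}\eta(h'').\tag{4.2}$$

Ring homomorphisms from a Hopf algebra to a commutative ring form a group under convolution. By (4.2), the $\Psi_n$ are therefore the specialisations of a ring homomorphism $\Psi:\mathcal H\to\mathrm{FH}\otimes\mathbb Q$. For homogeneous $h$, the leading term of $\Psi(h)$ is $\sum_D(\tau h)(D)K_D$.

The group $GL_k$ acts freely on the triples in the definition of $\Psi_n$. Indeed, an element that fixes $\operatorname{im}B$ pointwise and commutes with $u$ is the identity. So $\Psi_n(h)$ has coefficients in $\mathbb Z[1/p]$, and hence $\Psi(h)\in\mathrm{FH}$. As $\tau$ is invertible over $\mathbb Z[1/p]$, the $R$-linear extension of $\Psi$ is an isomorphism. It preserves the filtration, and elements of $GL_n$ have rank at most $n$. This gives the statement about generators.

**Proof of Theorem B(2).** Apply (4.2) and Lemma 4.2 to the primitive element $\varepsilon_\sigma^j\bar p_j(\sigma)$, of degree $d$. Its image under $\Psi_n$ acts on $\chi_\lambda$ by
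$$q^{nd}\sum_i\big(q^{d(\lambda_i(\sigma)-i)}-q^{-di}\big)=(q^d-1)\sum_{\square\in\lambda(\sigma)}q^{d(n-1+c(\square))}.$$
Fourier inversion in (3.1) gives the formula. ∎

Here is the product form of the formula. Let $a$ be a root of $f$, and let $\theta\in\sigma$. Put $d=\deg f$, $e=|\sigma|$, $g=\gcd(d,e)$ and $L=\operatorname{lcm}(d,e)$. Regarding $\theta$ as a character of $M_e\supset M_g$, set
$$\zeta_u=\theta(N_{M_d/M_g}a)^{q^u}\qquad(0\le u<g).\tag{4.3}$$
As a character of $M_{Li}$, $\theta$ takes the value $\zeta_0^i$ at $a$. Varying $\theta\in\sigma$, or varying the root $a$, runs uniformly through the $\zeta_u^i$. Exponentiating Theorem B(2) shows that $\sum_r(-X)^r\Psi_n(e_r(f))$ acts on $\chi_\lambda$ by
$$\prod_\sigma\prod_{\square\in\lambda(\sigma)}\prod_{u=0}^{g-1}\Big(1-\zeta_u\big(q^{d(n-1+c(\square))}X\big)^{e/g}\Big).\tag{4.4}$$
In particular, for $\ell\ne p$, two characters lie in the same $\ell$-block exactly when all their polynomials (4.4) agree modulo a prime above $\ell$.

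## 5. Proof of Theorem C

Fix a degree $d$. By Lemma 4.1, $\mathcal A_{\mathbb C}$ is a polynomial ring with one generator of degree $d$ for each Frobenius orbit in $M_d$. We must show that the $K_{(r)_f}$ with $r\deg f=d$ are linearly independent modulo decomposable elements.

For $\sigma$ of size $e\mid d$, put $m=d/e$. As $\tau$ is self-adjoint, $\tau^{-1}p_m(\sigma)$ is orthogonal to all $\star$-decomposables. Let $J_f\in GL_d$ have a power of $f$ as its only elementary divisor. It suffices to show that the square matrix with entries $(\tau^{-1}p_m(\sigma))(J_f)$ is nonsingular. We show that it is a small perturbation of a Fourier matrix.

**The entries.** We have $p_m=\sum_b(-1)^bs_{(m-b,1^b)}$ and $c((m-b,1^b))=\binom m2-mb$. Put $z=q^d$. Then $\tau^{-1}p_m(\sigma)$ is a nonzero multiple of
$$(1-z)\sum_b(-z)^bs_{(m-b,1^b)}(\sigma)=[X^m]\exp\sum_j(1-z^j)p_j(\sigma)X^j/j.$$

A module with a single elementary divisor is uniserial. So evaluation at the classes with one elementary divisor $f^r$, $r\geq 0$, is a ring homomorphism on $\mathcal H$. It sends every $p_r(f)$ to $1$, and the power sums of the other polynomials to $0$.

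In this section put $n=\deg f$, $g=\gcd(e,n)$, $L=\operatorname{lcm}(e,n)$, $s=d/L$ and $y=z^{n/g}$. By (3.1) and (4.3), our entry is, up to a nonzero row factor,
$$H_s=[X^s]\prod_{u=0}^{g-1}\frac{1-y\zeta_uX}{1-\zeta_uX}.$$
Since $s/g=d/(en)$ and $y^s=z^m$, rescaling rows and columns gives the entries
$$Y(\theta,a)=\frac{sH_s}{g(1-y^s)}\qquad(\theta\in\widehat{M_d},\ a\in M_d).$$
The Frobenius average of $\theta$ takes the value $p_s(\zeta)/g$ at $a$. Put $E(\theta,a)=Y(\theta,a)-p_s(\zeta)/g$. Note that $E=0$ when $s=1$.

Suppose that $w$ is a Frobenius-invariant function on $M_d$ with $\sum_aY(\theta,a)w(a)=0$ for all $\theta$. Then $w=\sum_\theta c_\theta\bar\theta$, where
$$c_\theta=-\frac1{q^d-1}\sum_aE(\theta,a)w(a).$$
Split $c=c'+c''$, and accordingly $w=w'+w''$, into the terms with $s=2$ and those with $s\ge3$. Put
$$W=\max|w|,\qquad\delta=\frac1{q^d-1}\sum_{(\theta,a):\,s\ge3}|E(\theta,a)|.$$
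Then $|w''|\le\delta W$. We prove that $\delta<1/3$ and $|w'|\le2\delta W$. Together these force $W=0$.

**The terms with $s\ge3$.** Write each factor of the product defining $H_s$ as $1+(1-y)\sum_{i\ge1}\zeta_u^iX^i$. This gives
$$\frac sg|H_s|\le\frac sg\sum_{j\ge1}\binom gj\binom{s-1}{j-1}(y-1)^j=\sum_{j\ge1}\binom{g-1}{j-1}\binom sj(y-1)^j.$$
As $\sum_{j\ge1}\binom sj(y-1)^j=y^s-1$, we get $|Y|\le\max_j\binom{g-1}{j-1}$. Hence
$$|E|\le b_L:=1+\max(1,2^{L-2}).$$

At most $(q^L-1)^2$ pairs $(\theta,a)$ have a given value of $L$. We claim that
$$(q^L-1)^2b_L<\tfrac13(q^{3L}-q^{3L-3}).$$
For $L=1$ this says $q^2-5q+7>0$. For $L\ge2$ put $x=q^L\ge4$. The left side is at most $(x-1)^2(1+x/4)$, and the right side is at least $7x^3/24$. The claim follows from
$$7x^3-6(x-1)^2(x+4)=x(x-6)^2+6(x-4)>0.$$
Summing over $L\le d/3$ gives $\delta<1/3$.

**The terms with $s=2$.** These occur only if $d=2h$. Put $N=q^h-1$, so that $q^d-1=N(N+2)$, and put $\kappa=\gcd(2,q-1)$. Only elements $a\in M_h$ occur, and only the $N$ characters $\theta$ that come from characters $\theta_h$ of $M_h$. Directly,
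$$|E|=\frac{y-1}{y+1}\cdot\frac{|p_1(\zeta)|^2}g\le e\,|\theta_h^{\rm av}(a)|^2\le h,$$
where $\theta_h^{\rm av}$ is the average of the $e$ conjugates of $\theta_h$. By orthogonality, $\sum_a|\theta_h^{\rm av}(a)|^2=N/e$. So, over the terms with $s=2$, we have $\sum_a|E|\le N$ and $\sum_a|E|^2\le hN$.

Let $\gamma=\max|c'_\theta|$. On $M_h$ we have $\theta(a)=\theta_h(a^2)$, and squaring is $\kappa$-to-one. Hence $\sum_{a\in M_h}|w'(a)|^2\le\kappa N^2\gamma^2$. Insert $w=w''+w'$ in the definition of $c'$, and apply Cauchy–Schwarz to the second part:
$$N(N+2)\gamma\le N\delta W+N\sqrt{\kappa hN}\,\gamma.$$

We have $\sqrt{\kappa hN}\le N/2+2$. If $\kappa h\le4$, this is the arithmetic–geometric mean inequality. Otherwise either $q$ is even and $h\ge5$, or $q$ is odd and $h\ge3$. In both cases $N\ge4\kappa h$, which suffices. Therefore $|w'|\le N\gamma\le2\delta W$. ∎

## 6. Unitary, symplectic and orthogonal groups over $\mathbb C$

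From now on the data are forms over $F$, and we apply Sections 3 and 4 to $GL_k=GL_k(F)$.

Let $E^\dagger$ be the conjugate dual of $E$, so that a form is an isomorphism $\omega:E\to E^\dagger$, $y\mapsto\omega(\cdot,y)$. Put $\rho^\dagger(E)=\rho(E^\dagger)$. On characters, $\chi^\dagger(x)=\chi(\bar x^{-1})$. By (3.1), $\dagger$ permutes the $\chi_\lambda$ through an involution of $\Sigma$. This is $\theta\mapsto\theta^{-q}$ for $U$ and $\theta\mapsto\theta^{-1}$ otherwise. So the self-dual $\lambda$ are the partition-valued functions on the set $\Sigma/\dagger$ of orbits.

For a morphism $j:\rho^\dagger\to\rho$, define the twisted character
$$[j](E,\omega)=\operatorname{tr}\big(j_E\,\rho(\omega)\big).$$
Give $\mathcal A_{\mathbb C}$ the inner product $\sum_Dh(D)\overline{h'(D)}/|\operatorname{Aut}D|$. By the Peter–Weyl theorem, choosing one $j\ne0$ for each self-dual irreducible $\rho$ gives an orthogonal basis. For unitary $\rho$, the number $\|[j]\|^2$ is the scalar $jj^*$.

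The next argument is in the spirit of Lusztig's twisted Grothendieck groups [L].

**Proposition 6.1.** *There is an isomorphism of graded rings $\bigotimes_{o\in\Sigma/\dagger}\Lambda_{\mathbb C}\to\mathcal A_{\mathbb C}$ that sends $\prod_os_{\lambda(o)}$ to a twisted character $\psi_\lambda$ of $\chi_\lambda$. If $\rho_o$ is the product of the one or two cuspidals in $o$, then*
$$\|\psi_\lambda\|^2=\tau_\lambda\Big/\prod_o\tau_{\rho_o}^{|\lambda(o)|}.\tag{6.1}$$

*Proof.* Taking annihilators identifies $(\rho_1\circ\rho_2)^\dagger$ with $\rho_2^\dagger\circ\rho_1^\dagger$. Given $j_1$ and $j_2$, define
$$j_1\star j_2=\beta\cdot(j_2\circ j_1):(\rho_1\circ\rho_2)^\dagger\to\rho_1\circ\rho_2.$$
This operation is natural. It is associative, since both bracketings give the half-twist braid.

We compute its twisted character. The map $(j_2\circ j_1)\,\omega$ sends the $W$-summand to the summand of $W^\perp=\{x:\omega(x,W)=0\}$. The braiding returns this to $W$ exactly when $E=W\oplus W^\perp$. The resulting diagonal block is $j_1\rho_1(\omega|_W)\otimes j_2\rho_2(\omega|_{W^\perp})$. Hence
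$$[j_1\star j_2]=[j_1]\star[j_2].\tag{6.2}$$

Fix $o$ and a unitary $j_o:\rho_o^\dagger\to\rho_o$, and put $j=j_o^{\star m}$. By (3.3), $\operatorname{End}(\rho_o^{\circ m})=\mathsf H_m$ if $o=\{\sigma\}$. If $o=\{\sigma,\sigma^\dagger\}$ has two elements, braid all the $\sigma^\dagger$-strands over the $\sigma$-strands to identify this algebra with $\mathsf H_m\otimes\mathsf H_m$. Both identifications are compatible with concatenation.

The rule $jb^\dagger=\alpha(b)j$ defines an automorphism $\alpha$ of the endomorphism algebra. By naturality and associativity, $\alpha(b\circ b')=\alpha(b)\circ\alpha(b')$. So $\alpha$ is determined by the case $m=2$. There the algebra is commutative, and $\alpha$ permutes its primitive idempotents as $\dagger$ permutes the constituents. Thus $\alpha$ is the identity in the first case, and swaps the two factors $\mathsf H_m$ in the second.

On the self-dual isotypic component indexed by $\nu\vdash m$, the multiplicity space is $S^\nu$ or $S^\nu\otimes S^\nu$. There $j$ must have the form $1\otimes j_\nu$ or $\mathrm{flip}\otimes j_\nu$. The other components contribute nothing to traces. Put $\psi_{o,\nu}=[j_\nu]$. For $b$ in $\mathsf H_m$ (the first factor, if there are two), we get
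$$[bj]=\sum_{\nu\vdash m}\operatorname{tr}(b\mid S^\nu)\,\psi_{o,\nu}.$$
Take $b$ to be the concatenation of two primitive idempotents. Then (6.2) shows that the $\psi_{o,\nu}$ multiply by the Littlewood–Richardson rule.

Let $\psi_\lambda$ be the $\star$-product of the $\psi_{o,\lambda(o)}$. By (6.2) it is a nonzero twisted character of $\chi_\lambda$, so the $\psi_\lambda$ form a basis.

Finally, the adjoint of $\beta$ is the braiding in the opposite direction. So for any $\star$-product $j$ of the $j_o$, the operator $jj^*$ is the full twist. Lemma 3.1 gives (6.1). ∎

Polynomiality of a connected graded algebra descends from $\mathbb C$ to $\mathbb Q$. So the rational part of Theorem A is proved.

## 7. The integral structure

Assume now that $q$ is odd or that $G=U$. We show that $\mathcal A[1/p]$ is a Hopf algebra whose reductions have no nilpotent elements. Write $\doteq$ for equality up to a power of $p$. Let $\mathcal O=\overline{\mathbb Z}[1/p]$, and let $\mathcal A^\vee$ be the graded $\mathcal O$-dual of $\mathcal A\otimes\mathcal O$.

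### Step 1: the coproduct is integral

A central element $z=\sum_xz_xx$ of $\mathbb CGL_k$ acts on functions of forms by $(zh)(\omega)=\sum_xz_xh(\omega x)$. It multiplies $\psi_\lambda$ by its scalar on $\chi_\lambda$. In particular, the sum of the unipotent elements gives an automorphism $\tau$ of the module $\mathcal A[1/p]$.

The adjoint of $\star$ is the integral map
$$(\Delta'h)(\omega_1,\omega_2)=\sum_Xh\begin{pmatrix}\omega_1&X\\0&\omega_2\end{pmatrix}.$$
By (6.1), the standard coproduct of $\bigotimes_o\Lambda_{\mathbb C}$ equals $(\tau\otimes\tau)\Delta'\tau^{-1}$. So $\mathcal A[1/p]$ is a connected graded Hopf algebra, and $\mathcal A^\vee$ is an algebra.

### Step 2: Whittaker functionals

Fix norm-compatible generators $a_d\in M_d$. Identify $\sigma$, of size $e$, with the set of roots of unity $\{\theta(a_e):\theta\in\sigma\}$. Let $\mathcal D_k$ be the set of self-dual multisets of size $k$ that are sums of such sets.

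*For each integral symmetric polynomial $b$ in $k$ variables, some $z_b\in Z(\mathcal OGL_k)$ acts on every $\chi_\lambda$ by $b\big(\sum_\sigma|\lambda(\sigma)|\sigma\big)$.*

It is enough to take $b=e_r$. Apply (4.4) to the minimal polynomial $f$ of $a_{N!}$, and let $N\to\infty$. At any place above a prime $\ell\ne p$ we have $|F|^{N!}\to1$. So $z_b$ is the limit there of the integral elements $\Psi_k(e_r(f))$. This proves the claim.

Let $U\subset GL_k$ be the unitriangular group and $\phi$ a nondegenerate character of $U$. By Gelfand–Graev theory [Z], $\phi$ occurs in $\chi_\lambda$ once if every $\lambda(\sigma)$ is a column, and does not occur otherwise. The self-dual $\lambda$ of this kind correspond to the $s\in\mathcal D_k$, and we write $\psi_s$ for the corresponding $\psi_\lambda$.

An antidiagonal form $\omega_0$ turns $\dagger$ into an automorphism of $GL_k$ that preserves $U$. The diagonal torus is transitive on nondegenerate characters, so we may choose $\omega_0$ to preserve $\phi$ as well. Define $\gamma_k\in\mathcal A^\vee$ by
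$$\gamma_k(h)=|U|^{-1}\sum_{u\in U}\bar\phi(u)\,h(\omega_0u).$$
Then $\gamma_k([j])$ is the trace of $j\rho(\omega_0)$ on the $\phi$-eigenspace. Hence $|\gamma_k(\psi_s)|^2=\|\psi_s\|^2\doteq1$, and $\gamma_k$ kills all the other $\psi_\lambda$.

Let $B_k$ be the $\mathcal O$-algebra of functions on $\mathcal D_k$ given by symmetric polynomials. For $b\in B_k$, the functional
$$b\gamma_k:\ \psi_s\mapsto b(s)\gamma_k(\psi_s)$$
equals $\gamma_k\circ z_b$. So it lies in $\mathcal A^\vee$.

### Step 3: a determinant

We use Wall's classification of forms [W]; see also [FG] for the bilinear case. Define sets $\mathcal S_m$, and a group $H(y)$ for each $y\in\mathcal S_m$, as follows.

- For $U$, the set $\mathcal S_m$ consists of the semisimple classes of $U_m(q)$, and $H(y)$ is the centraliser.
- For bilinear forms, $\mathcal S_m$ consists of pairs $(Y,s)$. Here $Y$ is a nondegenerate quadratic space up to isometry, and $s$ is a semisimple class of $Sp_{m-\dim Y}(q)$ without eigenvalue $1$. We put $H(Y,s)=O(Y)\times C(s)$.

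Sort the Jordan blocks of the asymmetry $(\omega^\dagger)^{-1}\omega$ by their size $i$. Wall's classification then gives a bijection between the types $D$ of rank $k$ and the sequences $y_i\in\mathcal S_{m_i}$ with $\sum_iim_i=k$. Under this bijection,
$$|\operatorname{Aut}D|\doteq\prod_i|H(y_i)|.\tag{7.1}$$
In the bilinear case, the orthogonal factor belongs to the eigenvalue $1$ for odd $i$, and to $-1$ for even $i$.

**Lemma 7.1.** *We have $|\mathcal S_m|=|\mathcal D_m|$. There are $|\mathcal D_m|$ integral symmetric polynomials whose matrix of values on $\mathcal D_m$ satisfies $|\det|^2\doteq\prod_{y\in\mathcal S_m}|H(y)|$.*

The use of Brauer characters here is suggested by [LS].

*Proof.* The $p$-modular character table of a finite group has $|\det|^2\doteq\prod_s|C(s)|$, the product being over $p$-regular classes. This follows from the orthogonality relations, since the Cartan determinant is a power of $p$.

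By Steinberg's theorem [S], the irreducible modules of $U_m(q)$ and $Sp_{2h}(q)$ in characteristic $p$ are restrictions of rational modules. For $U_m(q)$ one includes twists by the determinant. So their Brauer characters are integral symmetric polynomials in the lifted eigenvalues. This settles the unitary case, where $\mathcal D_m$ is the set of semisimple classes of $U_m(q)$.

In the bilinear case, let $\mathcal C_h$ be the set of semisimple classes of $Sp_{2h}(q)$, and put $\Pi_h=\prod_{s\in\mathcal C_h}|C(s)|$.

Suppose that $m=2h+1$. Then $\mathcal D_m$ consists of the multisets $s+\{\pm1\}$ with $s\in\mathcal C_h$, and $e_m$ is the extra element. Dividing by $1-e_mX$ expresses the symmetric functions of $s$ in terms of those of the whole multiset. Use the functions $b(s)$ and $e_mb(s)$, where $b$ runs over the irreducible Brauer characters. They give $|\det|^2\doteq4^{|\mathcal C_h|}\Pi_h^2$. This agrees with $\mathcal S_m$, because there are two spaces $Y$ of each dimension $2a+1$, and $|O(Y)|\doteq2|Sp_{2a}(q)|$.

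Suppose that $m=2h>0$. Then $\mathcal D_m$ consists of $\mathcal C_h$, where $e_m=1$, and of the multisets $s'+\{1,-1\}$ with $s'\in\mathcal C_{h-1}$, where $e_m=-1$. Use the Brauer characters of $Sp_{2h}(q)$, together with $1-e_m$ times those of $Sp_{2h-2}(q)$. The latter are evaluated after dividing by $1-X^2$. The matrix is block triangular, and $|\det|^2\doteq4^{|\mathcal C_{h-1}|}\Pi_h\Pi_{h-1}$. This agrees with $\mathcal S_m$, because for $a\ge1$
$$|O^+_{2a}(q)|\,|O^-_{2a}(q)|\doteq4\,|Sp_{2a}(q)|\,|Sp_{2a-2}(q)|.\qquad∎$$

### Step 4: the Whittaker functionals generate $\mathcal A^\vee$

For a self-dual $\lambda$ of degree $k$, put $s_i(\lambda)=\sum_\sigma\lambda(\sigma)'_i\,\sigma$. Call the partition $(|s_1|,|s_2|,\dots)$ the *shape* of $\lambda$. The differences $s_i-s_{i+1}$ identify the $\lambda$ of shape $(k_1,k_2,\dots)$ with $\prod_i\mathcal D_{m_i}$, where $m_i=k_i-k_{i+1}$.

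Each $\psi_s$ is a product of elementary symmetric functions. A product $e_{a_1}e_{a_2}\cdots$ contains $s_\nu$ only if $a_1+\dots+a_i\le\nu_1'+\dots+\nu_i'$ for all $i$. It contains $s_\nu$ exactly once if $a=\nu'$. Therefore the product $\prod_i(b_i\gamma_{k_i})\in\mathcal A^\vee$ kills $\psi_\lambda$ unless the shape of $\lambda$ dominates $(k_i)$. If the shape equals $(k_i)$, its value is
$$\prod_ib_i(s_i)\,\gamma_{k_i}(\psi_{s_i}).$$

By division of generating polynomials, any product $\prod_ib_i'(s_i-s_{i+1})$ of integral symmetric polynomials is an integer combination of products $\prod_ib_i(s_i)$. Let each $b_i'$ run over the polynomials of Lemma 7.1, and take the corresponding combinations of functionals.

Doing this for every shape gives a family in $\mathcal A^\vee$ whose matrix of values on the $\psi_\lambda$ is square and block triangular. Each diagonal block is a tensor product of matrices from Lemma 7.1, up to column factors of squared modulus $\doteq1$. By (7.1), the whole matrix satisfies
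$$|\det|^2\doteq\prod_{|D|=k}|\operatorname{Aut}D|.$$
By orthogonality and (6.1), the matrix $(\psi_\lambda(D))$ satisfies the same relation.

So the matrix of our functionals on the basis $(1_D)$ has entries in $\mathcal O$ and $|\det|^2\doteq1$. Its determinant is therefore a unit, and **our functionals form a basis of $\mathcal A^\vee$**. In particular, the modules $B_k\gamma_k$ generate $\mathcal A^\vee$. Moreover, $B_k\gamma_k$ is the direct summand spanned by the basis elements of shape $(k)$.

### Step 5: there are no nilpotents modulo $\ell$

Fix a prime $\ell\ne p$. For $s_1,\dots,s_\ell\in\mathcal D_k$, put
$$c(s_1,\dots,s_\ell)=\gamma_{k\ell}(\psi_{s_1+\dots+s_\ell})\Big/\prod_i\gamma_k(\psi_{s_i}).$$
A column occurs in a product of Schur functions only if all the factors are columns, and then it occurs once. So for $b\in B_{k\ell}$, the pullback of $b\gamma_{k\ell}$ under $\ell$-fold multiplication of elements of degree $k$ is
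$$c\cdot b(s_1+\dots+s_\ell)\cdot\gamma_k^{\otimes\ell}.\tag{7.2}$$
Taking $b=1$ and using Step 4 shows that $c\in B_k^{\otimes\ell}$. Its values have squared modulus $\doteq1$, so they are units of $\mathcal O$. Hence $c$ is a symmetric unit of $B_k^{\otimes\ell}$.

Now reduce along a surjection $\mathcal O\to\overline{\mathbb F}_\ell$. Define $\mathsf V$ on $\mathcal A^\vee\otimes\overline{\mathbb F}_\ell$ by $(\mathsf V\varphi)(x)^\ell=\varphi(x^\ell)$. This is a semilinear ring endomorphism, because the coproduct commutes with $\ell$-th powers.

Similarly, on the cyclically invariant tensors $T$ in the reduction of $B_k^{\otimes\ell}$, define $v(T)$ by requiring $y(v(T))^\ell=y^{\otimes\ell}(T)$ for all linear forms $y$. These tensors are spanned by the powers $b^{\otimes\ell}$ and by the ideal of sums over the cyclic group. The map $v$ sends $b^{\otimes\ell}$ to $b$ and kills that ideal. So $v$ is a semilinear ring homomorphism. It sends
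$$e_{\ell i}(s_1+\dots+s_\ell)=\sum_{i_1+\dots+i_\ell=\ell i}e_{i_1}\otimes\dots\otimes e_{i_\ell}$$
to $e_i$.

By (7.2), the image of $\mathsf V$ contains the reduction of $v(c)B_k\gamma_k$ for every $k$. Since $v(c)$ is a unit, Step 4 shows that $\mathsf V$ is surjective. Hence $x^\ell=0$ implies $x=0$, and $\mathcal A\otimes\overline{\mathbb F}_\ell$ is reduced.

### Conclusion

By Borel's theorem [MM, Theorem 7.11], a connected graded commutative Hopf algebra of finite type over a perfect field is a tensor product of polynomial and truncated polynomial algebras. (Double the degrees to remove signs.) So $\mathcal A\otimes\overline{\mathbb F}_\ell$ is a polynomial ring for every $\ell\ne p$.

The number of generators in each degree is determined by the Hilbert series. Thus each graded piece of the module of indecomposables of $\mathcal A[1/p]$ has the same dimension modulo every $\ell$ as over $\mathbb Q$, and so it is free. Lifts of bases of these pieces generate $\mathcal A[1/p]$. They are algebraically independent, again by the Hilbert series.

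So $\mathcal A[1/p]$ is a polynomial ring. For $GL$ this was Lemma 4.1. Since $\operatorname{gr}\mathrm{FH}=R\otimes\mathcal A$, lifts of the generators freely generate $\mathrm{FH}$ over $R$. This completes the proof of Theorem A. ∎

## References

- [CGS] S. Corteel, A. Goupil, G. Schaeffer, *Content evaluation and class symmetric functions*, Adv. Math. 188 (2004).
- [FG] J. Fulman, R. Guralnick, *Conjugacy class properties of the extension of $GL(n,q)$ generated by the inverse transpose involution*, J. Algebra 275 (2004).
- [FH] H. Farahat, G. Higman, *The centres of symmetric group rings*, Proc. Roy. Soc. A 250 (1959).
- [GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.
- [JS] A. Joyal, R. Street, *The category of representations of the general linear groups over a finite field*, J. Algebra 176 (1995).
- [KR] A. Kannan, C. Ryba, *Stable centres II: finite classical groups*, arXiv:2112.01467.
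- [L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [LS] T.-J. Li, J. Shotton, *On endomorphism algebras of Gelfand–Graev representations II*, Bull. London Math. Soc. 55 (2023).
- [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [Me] P.-L. Méliot, *Partial isomorphisms over finite fields*, J. Algebraic Combin. 40 (2014).
- [ML] H. Morton, S. Lukac, *The Homfly polynomial of the decorated Hopf link*, J. Knot Theory Ramifications 12 (2003).
- [MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
- [MY] I. Motorin, K. Yamashita, *Radon transform for $GL_n(\mathbb F_q)$*, arXiv:2606.18002.
- [O] Ş. Özden, *Stability of the centers of the symplectic group rings $\mathbb Z[Sp_{2n}(q)]$*, J. Algebra 572 (2021).
- [R1] C. Ryba, *Stable centres of wreath products*, Algebr. Comb. 6 (2023); arXiv:2107.03752.
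- [R2] C. Ryba, *Stable centres of Iwahori–Hecke algebras of type A*, arXiv:2207.06319.
- [S] R. Steinberg, *Representations of algebraic groups*, Nagoya Math. J. 22 (1963).
- [T] M.-T. Trinh, *Unipotent elements and twisting in link homology*, arXiv:2210.09051.
- [W] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963).
- [WW] J. Wan, W. Wang, *Stability of the centers of group algebras of $GL_n(q)$*, Adv. Math. 349 (2019).
- [Z] A. Zelevinsky, *Representations of Finite Classical Groups: A Hopf Algebra Approach*, Lecture Notes in Math. 869, Springer, 1981.
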